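\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Well-posedness and ill-posedness for second order traffic models with a point constraint on the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider second order models for vehicular traffic, such as the Aw-Rascle-Zhang model and its two-phase variants, with an upper bound on the density flux through $x=0$. There are two ways to enforce the bound, depending on whether the Lagrangian marker is conserved across $x=0$. For both, the available results concern existence for data of bounded variation.

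We prove that the conservative problem is well posed. Every bounded datum, with or without vacuum, has at most one entropy solution. If the free speed of the initial datum is lower semicontinuous almost everywhere, the solution exists, depends continuously on the datum in a suitable sense, and is the limit of a follow-the-leader model with a toll gate.

The non-conservative problem is instead ill posed. In the two-phase model with metastable phase, for every small value of the bound, we construct H\"older continuous data, arbitrarily close to a constant, with two admissible solutions. Both are limits of solutions with $C^1$ data.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for second order traffic models when the density flux through $x=0$ cannot exceed a given capacity $F$. Such a \emph{point constraint} describes a toll gate or any other short bottleneck. The unknowns are the density $\rho$ and a \emph{Lagrangian marker} $w$, which each vehicle carries along and which determines its speed law. The main examples are the ARZ model of Aw, Rascle and Zhang~\cite{AR,Zhang} and the two-phase models obtained by adding to it a free-flow phase.

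For scalar models, point constraints were introduced by Colombo and Goatin~\cite{CG}, and the problem is well posed for bounded data~\cite{AGS}. Garavello and Goatin~\cite{GG} then proposed two constrained Riemann solvers for the ARZ system. The first is \emph{conservative}: both $\rho$ and $\rho w$ are conserved across $x=0$. The second is \emph{non-conservative}: a vehicle may change its marker at $x=0$. Existence for suitable $BV$ data was proved by wave-front tracking, in~\cite{ADR16} for the first solver and in~\cite{DGR,GV} for the second.

The non-conservative solver was adapted to phase transition models in~\cite{DRDB}. Benyahia, Donadello, Dymski and Rosini~\cite{BDDR} proved existence for the resulting model with metastable phase. Under a hypothesis on the traces of their approximations, they also showed that non-classical shocks carry the maximal flux $F$. This property was obtained for a refined notion of solution in~\cite{ADR21}, where $F$ is piecewise constant in time. All these existence proofs need a bound on the total variation, which the constraint can destroy~\cite{BR}.

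To our knowledge, uniqueness and continuous dependence have not been established for any of these constrained systems. Without constraint, Colombo, Guerra and Marcellini~\cite{CGM} recently proved uniqueness, and convergence of the whole follow-the-leader approximation, for $BV$ solutions away from the vacuum; see also~\cite{DFR,MS}. Many-particle limits with a bottleneck are known when the limit is a first order model~\cite{ACC,CF}.

Here we show that the two ways of enforcing the constraint behave in opposite ways.
\begin{itemize}
\item The conservative problem is well posed (Theorems~\ref{t:uniq} and~\ref{t:exist}). We need no bound on the size or on the variation of the data. Vacuum, standstill and sonic states are allowed, and $F$ may depend on the marker and be of bounded variation in time. Non-classical shocks carry exactly the flux $F$.
\item The non-conservative problem of~\cite{BDDR} is ill posed for small $F$ (Theorem~\ref{t:ill}). Uniqueness fails for H\"older continuous data, and no selection that retains the solutions we construct for $C^1$ data can be continuous.
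\end{itemize}

The proofs use the cumulative count of the vehicles~\cite{Newell} and the Lagrangian form of the equations~\cite{AKMR,BagR}. In that form our entropies are the adapted entropies of~\cite{AP}. For a constant marker the count solves a flux-limited Hamilton-Jacobi equation in the sense of~\cite{IM}. In our case the Hamiltonian is only measurable with respect to the unknown, so that theory does not apply. We estimate instead the time lag between two solutions at $x=0$, and show that it can grow only while the constraint is saturated. The counterexample is in the spirit of~\cite{BS,BY}, where oscillating data produce non-uniqueness for a $3\times3$ system and at road junctions.

The paper has four more sections. Section~\ref{s:main} contains the definitions and the statements. The counterexample is in Section~\ref{s:ex}. Sections~\ref{s:uniq} and~\ref{s:exist} contain the proofs of uniqueness and of existence.

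\section{Notations, definitions and main results}\label{s:main}

\subsection{Notations}

Let $\mathcal W\subset\R^d$ be a compact set of markers, let $R\in C^0(\mathcal W;(0,\infty))$ be the maximal density, and put
\[
\Omega\doteq\{u=(\rho,w): w\in\mathcal W,\ 0\le\rho\le R(w)\}.
\]
The speed law is $v\in C^0(\Omega;\R_+)$, the density flux is $f\doteq\rho v$, and the \emph{free speed} is $V(w)\doteq v(0,w)$. We assume:
\begin{itemize}
\item[\bf(V)] $V(w)>0=v(R(w),w)$, and $f(\cdot,w)$ is concave and $L$-Lipschitz, with $L$ independent of $w$. For some $\rho_{\rm f}(w)\in[0,R(w))$ it is linear on $[0,\rho_{\rm f}(w)]$ and strictly concave on $[\rho_{\rm f}(w),R(w)]$.
\item[\bf(F)] $F:\R_+\times\mathcal W\to[F_0,\infty)$, with $F_0>0$, is continuous in $w$. There is a non-decreasing right-continuous function $\Lambda$ such that $|F(t,w)-F(s,w)|\le\Lambda(t)-\Lambda(s)$ for $s<t$.
\end{itemize}
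Two $\Omega$-valued functions are identified if they have the same $(\rho,\rho w)$ almost everywhere.

\begin{remark}\label{r:models}
Let $p(0)=0$, $p'>0$ and $2p'+\rho p''>0$. The ARZ model is $v=w-p(\rho)$, for which $V(w)=w$ and $\rho_{\rm f}\equiv0$. The law $v=\min\{V,w-p(\rho)\}$, with $V$ constant and $\mathcal W=[w^-,w^+]$, gives the fundamental diagram with metastable phase of~\cite{BDDR}. Here vehicles keep their marker in the free-flow phase, as in~\cite{CMR}.
\end{remark}

The speed as a function of the spacing $s=1/\rho$ is $U(s,w)\doteq s f(1/s,w)$. It is concave, non-decreasing and Lipschitz in $s$. For $0\le k<V(w)$ let $\tau_k(w)$ be the spacing at speed $k$, that is $U(\tau_k(w),w)=k$. It is continuous in $(k,w)$. The Lipschitz bound on $f$ gives $(k+L)/\tau_k\le(k'+L)/\tau_{k'}$ for $k'<k$. Since $V\le L$, we get
\begin{equation}\label{e:tau}
\tau_{k'}(w)\le\Bigl(1-\frac{k-k'}{2L}\Bigr)\tau_k(w),\qquad 0\le k'<k<V(w).
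\end{equation}
We use the entropy pairs of~\cite{ADR16,BDDR} in the form
\begin{equation}\label{e:EQ}
(E^k,Q^k)(u)\doteq\begin{cases}\bigl(\rho\,\tau_k(w)-1,\ f(u)\,\tau_k(w)-k\bigr)&\text{if }\rho>0\text{ and }v(u)<k,\\ (0,0)&\text{otherwise.}\end{cases}
\end{equation}

Given a function $u(t,x)$, we call $k>0$ \emph{admissible} in an open set if, for some $\bar k>k$, we have $V(w)\ge\bar k$ at almost every point of the set where $\rho>0$. In that case we take $\bar k$ itself admissible, and we extend $\tau_k$ from $\{V\ge\bar k\}$ to a positive continuous function on $\mathcal W$. Nothing will depend on the extension. If $V$ is constant, every $k\in(0,V)$ is admissible everywhere.

\subsection{The constrained Cauchy problem}

For a measurable $u^o:\R\to\Omega$ we consider
\begin{gather}
\rho_t+f(u)_x=0,\qquad(\rho w)_t+(f(u)\,w)_x=0,\qquad u(0,\cdot)=u^o,\label{e:sys}\\
f(u)(t,0)\le F\bigl(t,w(t,0)\bigr).\label{e:con}
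\end{gather}
A \emph{weak solution} of \eqref{e:sys} is a measurable $u:\R_+\times\R\to\Omega$ such that
\[
\int_0^\infty\!\!\int_\R(\rho\,\phi_t+f(u)\,\phi_x)\binom1w\d x\d t+\int_\R\rho^o\,\phi(0,x)\binom1{w^o}\d x=0\qquad\text{for all }\phi\in C^\infty_c(\R^2).
\]
Its \emph{count} is the Lipschitz function $N$ defined by
\[
N_t=f(u),\qquad N_x=-\rho,\qquad N(0,x)=N^o(x)\doteq\int_x^0\rho^o .
\]
We regard $y=N(t,x)$ as the \emph{label} of the vehicle at $(t,x)$. Labels increase upstream. Let $\mathcal Y$ be the interior of the range of $N^o$. For $y\in\mathcal Y$, the initial position and the marker of the vehicle $y$ are
\[
X^o(y)\doteq\inf\{x:N^o(x)\le y\},\qquad\omega(y)\doteq w^o(X^o(y)).
\]
We take $\omega$ Borel and extend it to $\R$ by a constant.

Every weak solution satisfies $\rho w=\rho\,\omega(N)$, see Lemma~\ref{l:marker}. We can therefore give a meaning to \eqref{e:con} by setting
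\[
n(t)\doteq N(t,0),\qquad f(u)(t,0)\doteq n'(t),\qquad w(t,0)\doteq\omega(n(t)).
\]
We also need to recognize non-classical shocks without using traces. For an admissible $k$ let
\[
Z^k(t,x)\doteq x-kt+\Theta_k(N(t,x)),\qquad\Theta_k(y)\doteq\int_0^y\tau_k(\omega(z))\d z.
\]
Then $Z^k_x=1-\rho\,\tau_k(w)$ and $Z^k_t=f(u)\,\tau_k(w)-k$. In particular $Z^k$ decreases in $x$ where the traffic is slower than $k$, and increases where it is faster.

\begin{definition}\label{d:nc}
A time $t>0$ is \emph{non-classical} if, for some $k$ admissible in a neighbourhood of $(t,0)$, the function $Z^k(t,\cdot)$ has a local minimum at $x=0$ and $Z^k(\cdot,0)$ has a negative derivative at $t$.
\end{definition}

\begin{definition}\label{d:sol}
A function $u$ is a \emph{solution} of \eqref{e:sys}, \eqref{e:con} if the following holds.
\begin{itemize}
\item[\bf(S.1)] $u$ is a weak solution of \eqref{e:sys}.
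\item[\bf(S.2)] $E^k(u)_t+Q^k(u)_x\le0$ in the sense of distributions in every open subset of $\{t>0,\ x\ne0\}$ in which $k$ is admissible.
\item[\bf(S.3)] \eqref{e:con} holds for almost every $t$, with equality at almost every non-classical time.
\end{itemize}
\end{definition}

\begin{remark}
Suppose that $u$ is $BV$ near $x=0$, with traces $u_\pm(t)$. Up to a null set, $t$ is non-classical exactly when $\rho_->0$ and either $v_-<v_+$ or $\rho_+=0$. (For such a jump take $k$ slightly larger than $v_-$.) Thus (S.3) is the usual requirement that non-classical shocks carry the flux $F$, as they do in the conservative solver of~\cite{GG}.
\end{remark}

We now state the main results. Assumptions (V) and (F) are in force throughout.

\begin{theorem}\label{t:uniq}
For every measurable $u^o:\R\to\Omega$, problem \eqref{e:sys}, \eqref{e:con} has at most one solution $u$. Moreover:
\begin{itemize}
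\item[\rm(a)] if $\tilde u$ is any weak solution of \eqref{e:sys} that satisfies \eqref{e:con}, then $\tilde N\le N$ on $\R_+\times\R$;
\item[\rm(b)] if $u$ and $\tilde u$ are the solutions for two time-independent capacities $F,\tilde F\ge F_0$ and the same datum, then
\[
\|N(t,\cdot)-\tilde N(t,\cdot)\|_{L^\infty}\le\frac{\max_\Omega f}{F_0}\,t\,\|F-\tilde F\|_{L^\infty}.
\]
\end{itemize}
\end{theorem}

For existence and stability one has to take into account that a slow vehicle of negligible mass holds up all the traffic behind it. Let $\mu^o$ be the image of $\rho^o\d x$ under $x\mapsto(x,w^o(x))$. The lowest free speed present at $x$ is
\[
V^o(x)\doteq\min\{V(w):(x,w)\in\supp\mu^o\},
\]
with $V^o(x)\doteq\max_{\mathcal W}V$ if this set is empty. The function $V^o$ is lower semicontinuous. We shall assume:
\begin{itemize}
\item[\bf(H)] $V(w^o(x))=V^o(x)$ for almost every $x$ such that $\rho^o(x)>0$.
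\end{itemize}
This holds if $V(w^o)$ is lower semicontinuous at almost every point. In particular it holds for all $BV$ data, and for all measurable data if $V$ is constant.

We say that a sequence of data, with measures $\mu^o_j$, \emph{converges} to $u^o$ if:
\begin{itemize}
\item[\bf(C.1)] $\int G\d\mu_j^o\to\int G\d\mu^o$ for every $G\in C^0_c(\R\times\mathcal W)$;
\item[\bf(C.2)] $V(w)\ge V^o(x)$ for every cluster point $(x,w)$ of a sequence $(x_j,w_j)\in\supp\mu^o_j$.
\end{itemize}
Condition (C.1) follows from the convergence of $(\rho^o_j,\rho^o_jw^o_j)$ in $L^1_{\rm loc}$. Condition (C.2) excludes slow vehicles that disappear in the limit, and it is automatic if $V$ is constant.

\begin{theorem}\label{t:exist}
If $u^o$ satisfies {\rm(H)}, then \eqref{e:sys}, \eqref{e:con} has a solution $u$. Let $u_j$ be either
\begin{itemize}
\item[\rm(a)] follow-the-leader approximations as in Section~\ref{s:app}, with vehicle mass $\ell_j\to0$, or
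\item[\rm(b)] solutions of \eqref{e:sys}, \eqref{e:con} whose data satisfy {\rm(H)}.
\end{itemize}
If the data of $u_j$ converge to $u^o$, then $N_j\to N$ locally uniformly, and $(\rho_j,\rho_jw_j)(t)\rightharpoonup(\rho,\rho w)(t)$ weakly-$*$ for every $t\ge0$. If $\rho_{\rm f}\equiv0$, as in the ARZ model, then $(\rho_j,\rho_jw_j)\to(\rho,\rho w)$ in $L^1_{\rm loc}(\R_+\times\R)$.
\end{theorem}

\subsection{The non-conservative constraint}

Let now $F>0$ be constant. We recall the part of the model of~\cite{BDDR} that we need. The congested phase is
\[
\Omega_{\rm c}=\{0\le v\le V,\ w^-\le w=v+p(\rho)\le w^+\},
\]
with $p\in C^2((0,\infty))$ as in Remark~\ref{r:models} and $v<\rho p'(\rho)$ in $\Omega_{\rm c}$. We describe its states by the coordinates $(v,w)$. Those with flux $F$ lie on the decreasing curve $w=\Xi_F(v)\doteq v+p(F/v)$.

Consider Riemann data $(v_\ell,w_\ell)$, $(v_r,w_r)$ close to a point of this curve in the interior of $\Omega_{\rm c}$. If the state $(v_r,w_\ell)$ has flux at most $F$, the constrained solver $\mathcal R_F$ gives the classical solution. Otherwise it places at $x=0$ a non-classical shock from $(\Xi_F^{-1}(w_\ell),w_\ell)$ to $(v_r,\Xi_F(v_r))$. For such data $\mathcal R_F$ is also the second solver of~\cite{GG}.

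\begin{definition}
A function $u\in C^0(\R_+;L^1_{\rm loc}(\R;\Omega_{\rm c}))$ with $u(0,\cdot)=u^o$ is an \emph{$\mathcal R_F$-solution} if:
\begin{itemize}
\item the first equation in \eqref{e:sys} holds in $(0,\infty)\times\R$;
\item the second equation and the entropy inequalities hold for $x\neq0$;
\item for every $t>0$ the traces $u(t,0\pm)$ exist and form a stationary solution of $\mathcal R_F$.
\end{itemize}
\end{definition}

Apart from the $BV$ regularity, this implies all the conditions in~\cite[Definition~2.2]{BDDR}. It also implies that every non-classical shock has flux $F$.

\begin{theorem}\label{t:ill}
For every $\alpha\in(0,1)$ there is $F_*>0$ with the following property. For every $F\in(0,F_*)$ there are data $u^o\in C^\alpha(\R;\Omega_{\rm c})$, arbitrarily close to a constant in $L^\infty$, with two $\mathcal R_F$-solutions $u_1$, $u_2$ such that
\[
\int_0^tf(u_2)(s,0)\d s<\int_0^tf(u_1)(s,0)\d s=Ft\qquad\text{for all }t>0.
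\]
The data are $C^1$ on $\R\setminus\{0\}$ and constant outside a bounded interval. Each of $u_1$, $u_2$ is the $L^1_{\rm loc}$ limit of $\mathcal R_F$-solutions whose data are $C^1$ and converge uniformly to $u^o$.
\end{theorem}

The total variation of these data diverges logarithmically at $x=0$. The theorem makes no claim about uniqueness for a fixed $BV$ datum.

\section{Example: proof of Theorem~\ref{t:ill}}\label{s:ex}

We perturb a constant state of flux $F$ by small dips of $w$ upstream and small bumps of $v$ downstream, both accumulating at $x=0$. In $u_1$ each dip reaches $x=0$ together with a bump, and their effects on the flux cancel. In $u_2$ the dips are late. Each dip then lowers the flux, each bump is cut off by the constraint, and the resulting delay makes the next dip late as well.

\subsubsection*{Lagrangian coordinates}

Write $1/\rho=S(v-w)$, with $S(z)\doteq1/p^{-1}(-z)$. The function $S$ is $C^2$, with $S'>0$ and $S''>0$. Suppose that $w=w(y)$ and that $v(t,y)$ solves
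\begin{equation}\label{e:lag}
v_y+S\bigl(v-w(y)\bigr)_t=0.
\end{equation}
Define $X$ by $X_t=v$, $X_y=-S(v-w)$, $X(0,0)=0$. The bi-Lipschitz change of variables $x=X(t,y)$ gives a weak solution of the system in \eqref{e:sys}. It turns the Kruzhkov inequalities
\[
[(k-v)_+]_y+\bigl[(S(k-w)-S(v-w))_+\bigr]_t\le0
\]
into $E^k_t+Q^k_x\le0$, see~\cite{Wagner}.

Fix $\bar w\in(w^-,w^+)$ and $m\ge1$ with $m/(m+1)\ge\alpha$. Below, $F$ and $\varepsilon$ are small, and the constants in $C$ and $O(\cdot)$ depend on neither. Let $\bar v=O(F)$ solve $\bar v=F\,S(\bar v-\bar w)$, and put $\bar\rho\doteq F/\bar v$. For small $a,b\ge0$ set
\[
\Gamma(b)\doteq\Xi_F\bigl(\bar v(1+b)\bigr),\qquad H(a,b)\doteq S'\bigl(\bar v(1+a)-\Gamma(b)\bigr).
\]
Then $\Gamma(0)=\bar w$, $-C\le\Gamma'<0$, and
\begin{equation}\label{e:H}
S\bigl(\bar v(1+b)-\Gamma(b)\bigr)=\frac{1+b}{\bar\rho},\qquad\frac1C\le H\le C,\qquad|H_a|\le CF,\qquad|H_b|\le C.
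\end{equation}
For a small continuous function $\beta\ge0$ that vanishes on $(-\infty,0]$, put
\[
I[\beta](a,y)\doteq F\int_0^yH(a,\beta(z))\d z .
\]

\subsubsection*{The initial datum}

Let $B\ge0$ be smooth, $1$-periodic, with mean $1$ and support in $\mathbb Z+[-\frac18,\frac18]$. Take $\varepsilon$ with $\varepsilon^{-m}\in\mathbb N+\frac12$, and define
\[
b(y)\doteq\frac{m+1}{2m}\,y^mB(y^{-m})\quad\text{for }0<y<\varepsilon,\qquad b(y)\doteq0\quad\text{otherwise}.
\]
On $(0,\infty)$ this function is smooth, with $b\le Cy^m$ and $|b'|\le C/y$. Hence $b\in C^{m/(m+1)}(\R)$.

By \eqref{e:H}, the function $\sigma_1(y)\doteq y-I[b](b(y),y)$ satisfies $\sigma_1'=1+O(F)$ on $(0,\infty)$. Define
\[
a(\sigma_1(y))\doteq b(y)\quad\text{for }y>0,\qquad a\doteq0\quad\text{on }(-\infty,0].
\]
Then $|a'(\sigma)|\le C/\sigma$ for $\sigma>0$.

We solve \eqref{e:lag} by characteristics in $D\doteq\{t\ge0,\ y\le2Ft\}$, with $w=\Gamma(\beta(y))$ and $v(t,0)=\bar v(1+a(Ft))$. This gives
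\begin{equation}\label{e:char}
v[\beta](t,y)\doteq\bar v\bigl(1+a(\sigma)\bigr),\qquad\text{where}\quad Ft=\sigma+I[\beta](a(\sigma),y).
\end{equation}
For $(t,y)\in D\setminus\{0\}$, every root $\sigma$ is positive and satisfies $\sigma\ge F|y|/C$. At a root, the $\sigma$-derivative of the right-hand side is therefore $1+O(F^2|y|/\sigma)=1+O(F)$. Hence there is exactly one root, and $v[\beta]$ is a $C^1$ solution in $D\setminus\{0\}$. For $y\le0$ it does not depend on $\beta$.

The initial datum is
\[
(v,w)(0,y)=\bigl(\bar v,\Gamma(b(y))\bigr)\quad\text{for }y\ge0,\qquad(v,w)(0,y)=\bigl(v[0](0,y),\bar w\bigr)\quad\text{for }y<0.
\]
At $t=0$ the maps $y\mapsto\sigma$, for $y<0$, and $y\mapsto x$ are $C^1$ and bi-Lipschitz. So the datum has the stated regularity and is within $C\varepsilon^m$ of $(\bar v,\bar w)$.

\subsubsection*{The first solution}

Take $w=\Gamma(b(y))$, and $v=v[0]$ for $y\le0$. For $y>0$ let $v$ be the Kruzhkov solution~\cite{Kru} of \eqref{e:lag}, with $y$ as evolution variable and $v(t,0)=\bar v(1+a(Ft))$ for $t\in\R$. The scalar theory applies because the flux is uniformly convex, continuous in $y$ and independent of $t$.

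The solution takes values in $[\bar v,\bar v(1+\max b)]$ and is locally $BV$ for $y>0$. Its propagation speeds lie in $[1/C,C]$. Hence $v=\bar v$ for $t<y/C$, and $v=v[b]$ in $D$.

At $t=y/F$ the root in \eqref{e:char} is $\sigma_1(y)$. There $v=\bar v(1+b(y))$ and $S(v-w)=v/F$, by \eqref{e:H}. It follows that $X(y/F,y)\equiv0$. We obtain an entropy solution $u_1$ of the \emph{unconstrained} problem, which is continuous along $x=0$ and has flux exactly $F$ there. In particular its traces are stationary for $\mathcal R_F$.

\subsubsection*{The second solution}

Upstream we let all the vehicles move with speed $\bar v$. The vehicle $y>0$ then reaches $x=0$ at time $T(y)\doteq(y+d(y))/F$, where
\[
d(y)\doteq\int_0^y\bigl[\bar\rho\,S(\bar v-\Gamma(b))-1\bigr]\d z=(1+O(F))\int_0^yb\d z>0.
\]
The second equality follows from \eqref{e:H}. Integrating by parts with a periodic primitive of $B-1$, we find
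\begin{equation}\label{e:d}
d(y)=\Bigl(\frac1{2m}+O(F+\varepsilon)\Bigr)y^{m+1}\qquad\text{for }0<y\le\varepsilon.
\end{equation}
For $y\ge\varepsilon$ the function $d$ is constant.

Downstream we look for a marker $\Gamma(\beta)$ such that the vehicle $y$ meets the characteristic $\sigma_1(\eta(y))$ at $x=0$. Precisely, we solve
\begin{equation}\label{e:eta}
\sigma_1(\eta(y))+I[\beta]\bigl(b(\eta(y)),y\bigr)=y+d(y),\qquad\beta=b+b\circ\eta.
\end{equation}
This is the fixed point equation for
\[
\mathcal T\eta(y)\doteq y+d(y)+I[b]\bigl(b(\eta(y)),\eta(y)\bigr)-I[b+b\circ\eta]\bigl(b(\eta(y)),y\bigr).
\]
Consider the continuous functions on $(0,2\varepsilon]$ with $|\eta(y)-y|\le y^{m+1}$. They form a complete metric space for $\|\eta-\tilde\eta\|\doteq\sup|\eta-\tilde\eta|/y$. In this space $b\circ\eta\le Cy^m$ and $|b\circ\eta-b\circ\tilde\eta|\le C\|\eta-\tilde\eta\|$. By \eqref{e:H} we get
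\[
|\mathcal T\eta(y)-y-d(y)|\le CFy^{m+1},\qquad\|\mathcal T\eta-\mathcal T\tilde\eta\|\le CF\|\eta-\tilde\eta\|.
\]
In view of \eqref{e:d}, $\mathcal T$ is a contraction of the space into itself. We extend its fixed point with slope $1$ for $y\ge2\varepsilon$. Since $\beta=0$ there, \eqref{e:eta} holds for all $y>0$. The implicit function theorem, applied to \eqref{e:eta} with $\beta$ now fixed, shows that $\eta\in C^1((0,\infty))$ and $\eta'=1+O(F+\varepsilon)$.

For $y\le\varepsilon$, the first estimate above and \eqref{e:d} give
\[
\eta(y)^{-m}=y^{-m}-\tfrac12+O(F+\varepsilon).
\]
By the choice of the support of $B$, the dips therefore miss the bumps:
\begin{equation}\label{e:miss}
b(y)\,b(\eta(y))=0\qquad\text{for all }y>0.
\end{equation}

Define $(v,w)\doteq(\bar v,\Gamma(b(y)))$ if $y>0$ and $t<T(y)$, and $(v,w)\doteq(v[\beta],\Gamma(\beta(y)))$ elsewhere. By \eqref{e:eta} we have $v[\beta](T(y),y)=\bar v(1+b(\eta(y)))$. By \eqref{e:miss} only two cases occur at $t=T(y)$.
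\begin{itemize}
\item If $b(\eta(y))=0$, both traces equal $(\bar v,\Gamma(b(y)))$. Their flux is $1/T'(y)\le F$.
\item If $b(\eta(y))>0$, then $b(y)=0$. The upstream trace is $(\bar v,\bar w)$, and the downstream trace is $(v,\Xi_F(v))$ with $v>\bar v$. Both have flux $F=1/T'(y)$. This is the non-classical shock prescribed by $\mathcal R_F$.
\end{itemize}
In both cases $vT'=S(v-w)$ on each side of the curve $t=T(y)$. So the functions $X$ of the two sides vanish on this curve and glue to a Lipschitz function. We obtain a solution $u_2$ that conserves mass, has traces stationary for $\mathcal R_F$, and has no shocks away from $x=0$. Since $T(y)>y/F$, the mass that has crossed $x=0$ at any time $t>0$ is less than $Ft$.

Both $u_1$ and $u_2$ are continuous near $\{t=0,\ x\ne0\}$. They are locally $BV$ away from the trajectory $y=0$, and are weak solutions away from $x=0$. Hence they belong to $C^0(\R_+;L^1_{\rm loc})$ and are $\mathcal R_F$-solutions.

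\subsubsection*{Approximation by $C^1$ data}

For $r^{-m}\in\mathbb N+\frac12$ the function $b_r\doteq b\,\mathbf 1_{(r,\infty)}$ is smooth. With $b_r$ in place of $b$, the first construction gives solutions with $C^1$ data. As $r\to0$ they converge to $u_1$, by the stability of Kruzhkov solutions with respect to the flux and the datum.

For $u_2$, use $b_r$ to define $\sigma_1$ and $a$, and wherever $b$ is evaluated at $\eta$. Use $b_{r'}$, with $r'\le r^2$, for the upstream marker, so that $\beta=b_{r'}+b_r\circ\eta$. The contraction estimates are unchanged. For small $r$, \eqref{e:d} still holds for $y\ge r/2$, while $b_r(\eta(y))=0$ for $y<r/2$. Thus \eqref{e:miss} persists, and we again get $\mathcal R_F$-solutions with $C^1$ data. The fixed points are equi-Lipschitz and each of their limits solves \eqref{e:eta}, so they converge uniformly to $\eta$. By \eqref{e:char} the solutions converge to $u_2$.

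In both cases the data converge uniformly to $u^o$. This proves Theorem~\ref{t:ill}.\qed

\section{Proof of Theorem~\ref{t:uniq}}\label{s:uniq}

We show that the count of a solution lies above every subsolution that respects the constraint. Section~\ref{s:sub} collects the properties of subsolutions. Section~\ref{s:comp} reduces the comparison to the line $x=0$, which is treated in Section~\ref{s:gate}.

We often use that the gradient of a Lipschitz function vanishes almost everywhere on the preimage of a null set. For instance, $n(t)$ is a Lebesgue point of $\omega$ for almost every $t$ such that $n'(t)>0$. A \emph{box} is a compact rectangle in $\{t>0\}$ with sides parallel to the axes.

\subsection{Subsolutions}\label{s:sub}

A Lipschitz function $M(t,x)$ is a \emph{subsolution} if, almost everywhere,
\begin{equation}\label{e:sub}
0\le-M_x\le R(\omega(M)),\qquad0\le M_t\le f(-M_x,\omega(M)).
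\end{equation}
This class is stable under minima, under translations in time, and under extension as a constant in $t$ outside a time interval. Since $v\le L$,
\begin{equation}\label{e:cone}
M(t+h,x+Lh)\le M(t,x)\le M(t+h,x)\qquad\text{for }h\ge0.
\end{equation}
The trajectories of $M$ are $Y(t,y)\doteq\inf\{x:M(t,x)\le y\}\in[-\infty,\infty]$. Thus $M(t,x)>y$ if and only if $x<Y(t,y)$. The function $Y$ is non-increasing and right-continuous in $y$. For each $y$ it is either infinite for all $t$, or non-decreasing and $L$-Lipschitz in $t$. Put
\[
V_*(y)\doteq\lim_{r\downarrow0}\essinf_{(y-r,y+r)}V(\omega),\qquad
c(y)\doteq\sup\Bigl\{\frac k{\tau_k(\omega(y))}:0<k<\min\{V_*(y),V(\omega(y))\}\Bigr\}.
\]

\begin{lemma}\label{l:sub}
For a subsolution $M$ the following holds, where in {\rm(a)} and {\rm(b)} the trajectories are assumed finite.
\begin{itemize}
\item[\rm(a)] The speed of $Y(\cdot,y)$ is at most the essential lower limit of $V(\omega(z))$ as $z\downarrow y$. The same holds for $Y(\cdot,y-)$ with $z\uparrow y$.
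\item[\rm(b)] Let $\psi$ be a mollification of $Y$ in $t$. If $\psi_t(t,\cdot)>k\ge0$ on $(y,y')$, then $V(\omega)>k$ almost everywhere there, and $\psi(t,y)-\psi(t,y'-)\ge\int_y^{y'}\tau_k(\omega)$.
\item[\rm(c)] The function $m\doteq M(\cdot,0)$ satisfies $m'\le c(m)$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the area formula to $(t,x)\mapsto(t,M)$. For almost every $(t,y)$ with $Y$ finite, $M$ is differentiable at $(t,Y(t,y))$ and satisfies there $M_x<0$ and \eqref{e:sub}. At such points
\[
0\le Y_t\le U(-Y_y,\omega(y))\le V(\omega(y)).
\]
This gives (a) by taking one-sided limits in $y$.

By Jensen's inequality, for each $t$ and almost every $z$ we have $\psi_t\le U(s,\omega(z))$, where $s(t,z)$ is the mollification of the pointwise derivative $-Y_y$. Under the assumption of (b) this yields $V(\omega)>k$ and $s\ge\tau_k(\omega)$. Since $Y$ is monotone in $y$, we have $\psi(t,y)-\psi(t,y'-)\ge\int_y^{y'}s\d z$. This proves (b).

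We have $Y(\cdot,y)=Y(\cdot,y-)$ for all but countably many $y$. So (a) gives $Y_t\le V_*(y)$ almost everywhere. Hence, at almost every point where $M_t>0$, each positive $k<M_t/|M_x|$ competes in the definition of $c(M)$ and satisfies $|M_x|\le1/\tau_k(\omega(M))$. Therefore $M_t\le c(M)$ almost everywhere. The Lipschitz function $\int_0^M\d y/c(y)$ is then $1$-Lipschitz in $t$ for almost every $x$, and by continuity also for $x=0$. This proves (c).
\end{proof}

The count $N$ of a weak solution has trajectories $X(t,y)$, defined in the same way. The first part of the next lemma is the renormalization property of Panov~\cite{Panov}.

\begin{lemma}\label{l:marker}
A weak solution satisfies $\rho w=\rho\,\omega(N)$. A number $k$ is admissible in a connected open set $\mathcal U$ if and only if $k<\essinf_{N(\mathcal U)}V(\omega)$.
\end{lemma}

\begin{proof}
We may assume $\rho^o\not\equiv0$. Let $K_t=f(u)w$, $K_x=-\rho w$, $K(0,0)=0$, and put $G\doteq K-\int_0^N\omega$. Then $G(0,\cdot)=0$. Moreover $G_t+vG_x=0$ and $|G_x|\le C|N_x|$ almost everywhere. By the area formula, $G(t,X(t,y))=0$ for almost every $y\in\mathcal Y$ and all $t$. The bound on $G_x$ then gives $G\equiv0$, which is the first claim.

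Let $A\doteq\{V(\omega)<\bar k\}$. The function $\int_0^N\mathbf 1_A$ has gradient $\mathbf 1_A(N)\nabla N$. It is constant in $\mathcal U$ if and only if $A\cap N(\mathcal U)$ is null. This gives the second claim.
\end{proof}

\subsection{Comparison away from $x=0$}\label{s:comp}

In this section $u$ satisfies (S.1) and (S.2). The entropy inequalities are used only through the following minimum principle.

\begin{lemma}\label{l:min}
Let $P_0=(t_0,x_0)$ be interior to a box $\mathcal B$, and let
\[
\mathcal K\doteq\mathcal B\cap\{t\le t_0,\ N\le N(P_0)\}.
\]
Assume that $k$ is admissible in an open set $\mathcal U$ with $\mathcal K\subset\mathcal U\subset\{t>0,\ x\ne0\}$. Then there is $P\in\mathcal K\cap\partial\mathcal B$ such that $Z^k(P)\le Z^k(P_0)$.
\end{lemma}

\begin{proof}
Otherwise there is $\gamma>Z^k(P_0)$ such that $Z^k>\gamma$ on $\mathcal K\cap\partial\mathcal B$. Let $\Psi\doteq Z^k+A\,(N-N(P_0))_+$. For $A$ large, the compact set $\mathcal B\cap\{t\le t_0,\ \Psi\le\gamma\}$ is contained in $\mathcal U$ and in the interior of $\mathcal B$. By \eqref{e:EQ}, almost everywhere in $\mathcal U$,
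\[
E^kZ^k_t+Q^kZ^k_x=0,\qquad E^kN_t+Q^kN_x=\rho\,(k-v)_+\ge0.
\]
We test (S.2) with the Lipschitz function $(t_0-t)_+(\gamma-\Psi)_+\mathbf 1_{\mathcal B}$ and obtain
\[
\iint_{\mathcal B\cap\{t<t_0\}}E^k(u)\,(\gamma-\Psi)_+\d x\d t\le0.
\]
Thus $E^k(u)=0$ almost everywhere in the non-empty open set $\mathcal O\doteq\mathcal B\cap\{t<t_0,\ \Psi<\gamma\}$. Hence $N_t+kN_x=\rho(v-k)\ge0$ in $\mathcal O$.

Since $\Psi$ is the sum of $x-kt$ and a non-decreasing function of $N$, it is non-decreasing along the lines of speed $k$ in $\mathcal O$. Such a line, followed backward from a point of $\mathcal O$, never leaves $\mathcal O$. This is impossible because $\mathcal O$ is bounded.
\end{proof}

\begin{proposition}\label{p:comp}
Let $M$ be a subsolution on $[t_1,t_2]\times\R$. If $M\le N$ on $\{t_1\}\times\R$ and on $[t_1,t_2]\times\{0\}$, then $M\le N$ on $[t_1,t_2]\times\R$.
\end{proposition}

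\begin{proof}
We may take $t_1=0$. Extend $M$ as a constant in $t$ outside $[0,t_2]$. Since $N(t,x)\ge M(0,x)$, we have
\[
Y(t,N(t,x))\le x+Lt.
\]
Assume by contradiction that $M>N$ somewhere, that is, $Y(t,N(t,x))>x$ somewhere.

\smallskip\noindent\emph{Step 1: a point of maximum.}
Let $\psi$ be a mollification of $Y$ in $t$ with $|\psi-Y|\le\varepsilon/2$. Put
\[
\theta(t)\doteq\varepsilon e^{7Lt},\qquad\varphi\doteq\psi-\theta\sqrt{1+\psi^2},\qquad\Phi(t,x)\doteq\varphi(t,N(t,x))-x,
\]
with $\varphi\doteq-\infty$ where $Y=-\infty$. For small $\varepsilon$ we have $\theta(t_2)\le1/2$ and $\Phi_*\doteq\sup_{[0,t_2]\times\R}\Phi>0$. The function $\varphi$ is non-increasing in $y$ and $\varphi\le Y$, so $\Phi\le Lt$.

Where $\Phi>0$ we have $\varepsilon\sqrt{1+\psi^2}<\psi-x\le Lt_2+\varepsilon$. Hence the set $\{\Phi>0\}$ is bounded. A maximizing sequence thus converges to some $P_0=(t_0,x_0)$ with $t_0>0$. Let $y_0\doteq N(P_0)$. We distinguish two cases.
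\begin{itemize}
\item[(A)] $N(t_0,x)=y_0$ for some $x>x_0$. By \eqref{e:cone}, $N\ge y_0$ near $P_0$. Hence $\Phi_*=\varphi(t_0,y_0)-x_0$. In particular $M(P_0)>y_0$, so that $x_0\ne0$. We write $\bar y\doteq y_0$ and $I\doteq(y_0,y_0+r)$.
\item[(B)] $N(t_0,x)<y_0$ for all $x>x_0$. Letting $x\downarrow x_0$ we find $\Phi_*=\varphi(t_0,y_0-)-x_0$. If $x_0=0$, then $Y(t,y_0-)>0$ for $t$ near $t_0$, and the hypothesis on $x=0$ gives $N(t,0)\ge y_0$ for these $t$. So, whatever $x_0$ is, the set $\{N<y_0\}$ does not meet $x=0$ near $P_0$. We write $\bar y\doteq y_0-$ and $I\doteq(y_0-r,y_0)$.
\end{itemize}
In both cases $\psi(t,y)\to\psi(t,\bar y)$ in $C^1([0,t_2])$ as $y\to y_0$ in $I$.

\smallskip\noindent\emph{Step 2: choice of $k$.}
Let
\[
\kappa\doteq\psi_t(t_0,\bar y)\in[0,L],\qquad\lambda\doteq L\theta(t_0),\qquad k\doteq\kappa-4\lambda.
\]
Since $N$ is non-decreasing in $t$, the definition of $\Phi_*$ gives $\varphi(t,\bar y)\le\varphi(t_0,\bar y)$ for $t<t_0$. Hence
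\[
0\le\varphi_t(t_0,\bar y)\le\kappa+\lambda-7\lambda=k-2\lambda.
\]
In particular $k>0$. For small $r$ we have $\psi_t(t_0,\cdot)>\kappa-\lambda$ on $I$. We also have $\varphi_t\le k-\lambda$ for $t$ near $t_0$ and $y\in I\cup\{\bar y\}$.

By Lemma~\ref{l:sub}(b), $V(\omega)>k+3\lambda$ almost everywhere on $I$. So $k$ is admissible near $P_0$ in case (A), and in the part of $\{N<y_0\}$ near $P_0$ in case (B). In case (B), the same lemma and \eqref{e:tau} give, for $y\in I$ and some $\delta>0$,
\[
\varphi(t_0,y)-\varphi(t_0,\bar y)\ge(1-\theta(t_0))\int_y^{y_0}\tau_{\kappa-\lambda}(\omega)\ge\int_y^{y_0}\tau_{\kappa-3\lambda}(\omega)\ge\int_y^{y_0}\tau_k(\omega)+\delta(y_0-y).
\]

\smallskip\noindent\emph{Step 3: conclusion.}
Let $P=(t,x)$ be near $P_0$ with $t\le t_0$. Assume that $y\doteq N(P)$ equals $y_0$ in case (A), or is less than $y_0$ in case (B). From $\Phi(P)\le\Phi_*$ we get $x-x_0\ge\varphi(t,y)-\varphi(t_0,\bar y)$. By Step 2,
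\begin{equation}\label{e:strict}
Z^k(P)-Z^k(P_0)=x-x_0+k(t_0-t)-\int_y^{y_0}\tau_k(\omega)\ge\lambda(t_0-t)+\delta(y_0-y),
\end{equation}
where in case (A) we take $\delta=1$.

Fix a small box $\mathcal B$ centred at $P_0$. In case (A) apply Lemma~\ref{l:min} at $P_0$. In case (B) apply it at $(t_0,x)$ and let $x\downarrow x_0$. Either way we find $P\in\partial\mathcal B$ with $t\le t_0$, $y\le y_0$ and $Z^k(P)\le Z^k(P_0)$, for which \eqref{e:strict} holds. This forces $t=t_0$ and $y=y_0$, and then $x=x_0$. So $P=P_0$, a contradiction.
\end{proof}

\subsection{The time lag at $x=0$}\label{s:gate}

\begin{proposition}\label{p:max}
Let $u$ be a solution. Let $M$ be a subsolution on $\R_+\times\R$ with $M(0,\cdot)\le N^o$. If $m\doteq M(\cdot,0)$ satisfies $m'(t)\le F(t,\omega(m(t)))$ almost everywhere, then $M\le N$.
\end{proposition}

\begin{proof}
It suffices to prove $M\le N$ for a short time. Indeed, the argument can be restarted at the last time up to which this inequality holds. Put $M(t,\cdot)\doteq M(0,\cdot)$ for $t<0$ and define the lag
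\[
g(t)\doteq\min\{s\ge0:m(t'-s)\le n(t')\text{ for all }t'\in[0,t]\}.
\]
We have $g(0)=0$. Since $m$ and $n$ are non-decreasing, $g$ is non-decreasing and $1$-Lipschitz. Proposition~\ref{p:comp}, applied to $M(\cdot-g(t),\cdot)$ on $[0,t]$, gives
\begin{equation}\label{e:lag2}
M(t-g(t),\cdot)\le N(t,\cdot).
\end{equation}
Let $\mathcal E\doteq\{t>0:g'(t)>0\}$.

\smallskip\noindent\emph{Step 1: contact.}
Let $t_0\in\mathcal E$, $s_0\doteq t_0-g(t_0)$ and $y_0\doteq n(t_0)$. For every $h>0$ we have $g(t_0+h)>g(t_0)$. So there is $t'\in(t_0,t_0+h]$ with $m(t'-g(t_0))>n(t')\ge y_0$. Since $m(s_0)\le y_0$, we get
\begin{equation}\label{e:contact}
m(s_0)=y_0,\qquad m(s)>y_0\quad\text{for all }s>s_0.
\end{equation}
Thus $n(t)=m(t-g(t))$ on $\mathcal E$. By the chain rule, for almost every $t_0\in\mathcal E$,
\[
q\doteq n'(t_0)=(1-g'(t_0))\,m'(s_0),
\]
where the product is $0$ if $g'(t_0)=1$. By Lemma~\ref{l:sub}(c), for almost every $t_0\in\mathcal E$ either $q=0$, or $y_0$ is a Lebesgue point of $\omega$ and
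\begin{equation}\label{e:q}
0<q<c(y_0),\qquad q\le(1-g'(t_0))\,F(s_0,\omega(y_0)).
\end{equation}

\smallskip\noindent\emph{Step 2: every such $t_0$ is non-classical.}
We can choose $k\in(0,V_*(y_0))$ such that $Z^k(\cdot,0)$ has a negative derivative at $t_0$. Indeed, if $q=0$ this derivative is $-k$. If $q>0$ it is $q\,\tau_k(\omega(y_0))-k$, and we use $q<c(y_0)$.

Fix $\delta>0$ such that $k<\essinf_{(y_0-\delta,y_0+\delta)}V(\omega)$. Let $\Pi(t,x)$ be the projection on $[y_0-\delta,y_0+\delta]$ of
\[
\Theta_k^{-1}\bigl(\Theta_k(y_0)+k(t-t_0)-x\bigr).
\]
This is the count of a platoon moving rigidly with speed $k$, so it is a subsolution. For small $r>0$ we have $Z^k(t,0)\ge Z^k(t_0,0)$ on $[t_0-r,t_0]$. This means that $\Pi(t,0)\le n(t)$ on that interval.

Consider the subsolution
\[
\hat M(t,x)\doteq\min\bigl\{M(t-g(t_0-r),x),\ \Pi(t,x)\bigr\}.
\]
It lies below $N$ at time $t_0-r$, by \eqref{e:lag2}, and on $[t_0-r,t_0]\times\{0\}$. By Proposition~\ref{p:comp}, $\hat M(t_0,\cdot)\le N(t_0,\cdot)$.

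Since $g(t_0-r)<g(t_0)$, \eqref{e:contact} gives $M(t_0-g(t_0-r),0)>y_0=\Pi(t_0,0)$. Hence $N(t_0,x)\ge\Pi(t_0,x)$ for $x$ near $0$. In other words, $Z^k(t_0,\cdot)$ has a local minimum at $0$.

\smallskip\noindent\emph{Step 3: the lag vanishes.}
By Step 2 and (S.3), $q=F(t_0,\omega(y_0))>0$ for almost every $t_0\in\mathcal E$. Then \eqref{e:q} and (F) yield
\[
g'(t_0)\le1-\frac{F(t_0,\omega(y_0))}{F(s_0,\omega(y_0))}\le\frac{\Lambda(t_0)-\Lambda(t_0-g(t_0))}{F_0}.
\]
Integrating over $(0,h)$ we obtain
\[
g(h)\le\frac1{F_0}\int_0^h\Bigl[\Lambda(t)-\Lambda\bigl((t-g(h))_+\bigr)\Bigr]\d t\le\frac{\Lambda(h)-\Lambda(0)}{F_0}\,g(h).
\]
Since $\Lambda$ is right-continuous, $g(h)=0$ for small $h$. We conclude by \eqref{e:lag2}.
\end{proof}

Theorem~\ref{t:uniq}(a) follows by taking $M=\tilde N$, which is a subsolution by Lemma~\ref{l:marker}. Two solutions therefore have the same count, and hence the same $\rho$ and $\rho w$.

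For (b), let $\vartheta\doteq\min\{1,\min_{\mathcal W}F/\tilde F\}$, so that $1-\vartheta\le\|F-\tilde F\|_{L^\infty}/F_0$. Proposition~\ref{p:max} gives $\tilde N(\vartheta t,x)\le N(t,x)$. Hence $\tilde N-N\le(1-\vartheta)\,t\max_\Omega f$, and we conclude by symmetry.\qed

\section{Proof of Theorem~\ref{t:exist}}\label{s:exist}

We define the particle system in Section~\ref{s:app} and prove lower bounds for its trajectories in Section~\ref{s:est}. In Sections~\ref{s:conv} and~\ref{s:flow} we show that its limit is a solution.

\subsection{The approximate solution}\label{s:app}

Consider finitely many vehicles of mass $\ell$, with consecutive integer indices $i$, markers $w_i$ and positions $x_i<x_{i-1}$. We number them so that $x_i(0)>0$ exactly when $i\le0$. The \emph{label} of vehicle $i$ is $i\ell$. Its spacing is $s_i\doteq(x_{i-1}-x_i)/\ell$, and we require $s_i(0)\ge\tau_0(w_i)$.

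Let $T_i\doteq\sup\{t\ge0:x_i(t)\le0\}$ be the time at which vehicle $i$ leaves the gate, with $\sup\emptyset=-\infty$. For the leader we put $x_{i-1}\equiv+\infty$ and $T_{i-1}\doteq-\infty$. Vehicle $i$ is \emph{held} at time $t$ if
\[
x_i(t)=0\qquad\text{and}\qquad0\le T_{i-1}\le t<T_{i-1}+\ell/F(T_{i-1},w_i).
\]
The dynamics is
\[
\dot x_i=0\quad\text{while vehicle $i$ is held},\qquad\dot x_i=U(s_i,w_i)\quad\text{otherwise},
\]
with $U(\infty,w)\doteq V(w)$. It is solved one vehicle at a time, starting from the leader, and it preserves $s_i\ge\tau_0(w_i)$.

The approximate solution equals $(1/s_i,w_i)$ between $x_i$ and $x_{i-1}$, and is the vacuum elsewhere. Its count equals $i\ell$ at $x_i(t)$, is affine between consecutive vehicles and constant outside. Its initial measure, to be used in (C.1) and (C.2), is $\ell\sum_i\delta_{(x_i(0),w_i)}$.

Every datum is the limit of such configurations. To see this, fix $[y',y'']\subset\mathcal Y$ and $\vartheta\in(0,1)$. For $y_i\doteq(i-\vartheta)\ell\in[y',y'']$ set
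\[
w_i\doteq\omega(y_i),\qquad x_i(0)\doteq X^o(y_i)+\int_{y'}^{y_i}\tau_0(\omega)-\ell\sum_{l\le i}\tau_0(w_l).
\]
Then $s_i(0)\ge\tau_0(w_i)$. By averaging in $\vartheta$ we can choose $\vartheta=\vartheta(\ell)$ with two properties: $(X^o(y_i),w_i)\in\supp\mu^o$ for all $i$, and the step function with values $w_i$ tends to $\omega$ in $L^1(y',y'')$. Then $\max_i|x_i(0)-X^o(y_i)|\to0$. It remains to let $[y',y'']$ exhaust $\mathcal Y$ and to renumber the vehicles.

\smallskip
From now on $u_j$ is any sequence of approximate solutions with $\ell=\ell_j\to0$ whose data converge to $u^o$. The counts $N_j$ are equi-Lipschitz. Along a subsequence they converge locally uniformly to a function $N$ with $N(0,\cdot)=N^o$. We set $\rho\doteq-N_x$, $w\doteq\omega(N)$ and $u\doteq(\rho,w)$.

Let $\omega_j$ equal the marker of vehicle $i$ on $((i-1)\ell,i\ell]$. By (C.1), $G(\omega_j)\rightharpoonup G(\omega)$ weakly-$*$ on $\mathcal Y$ for every continuous $G$. Taking $G(w)=w$ and $G(w)=|w|^2$, we get $\omega_j\to\omega$ in $L^1$ on bounded subsets of $\mathcal Y$. Differentiating $\int_0^{N_j}G(\omega_j)$ in $x$, we obtain
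\begin{equation}\label{e:weak}
\rho_jG(w_j)(t)\rightharpoonup\rho\,G(w)(t)\quad\text{for all }t,\qquad\text{and hence}\qquad\rho_j|w_j-w|^2\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}

For a test function $\phi$, both $\int\partial_tN_j\,\phi\d x$ and $\int f(u_j)\,\phi\d x$ equal $\ell\sum_i\dot x_i\,\phi(t,x_i)+O(\ell)$, because at most one vehicle is held at any time. Let $\nu_{t,x}$ be the Young measure of a further subsequence of $\rho_j$. By \eqref{e:weak} it is supported in $[0,R(w)]$, and by concavity
\begin{equation}\label{e:jensen}
0\le N_t=\int f(\cdot,w)\d\nu\le f(\rho,w).
\end{equation}
Thus $N$ is a subsolution. We denote its trajectories by $X$. The characterization of admissibility in Lemma~\ref{l:marker} holds for $N$, with the same proof.

\subsection{A priori estimates}\label{s:est}

\begin{lemma}\label{l:one}
Let $J=[t',t'']$, $0\le k<V(w_i)$ and $\sigma\ge\tau_k(w_i)$. Let $\zeta$ be Lipschitz with $0\le\zeta'\le k$. Assume that
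\[
x_{i-1}\ge\zeta\ \text{ on }J,\qquad x_i(t')\ge\zeta(t')-\ell\sigma+k\ell/F_0.
\]
Assume also that either $x_i\neq0$ on $J$, or $\sigma\ge k/F(\cdot,w_i)$ on $J$. Then $x_i\ge\zeta-\ell\sigma$ on $J$.
\end{lemma}

\begin{proof}
Suppose that the vehicle is held at $t\in J$. If $T_{i-1}<t'$, then $t-t'<\ell/F_0$, and the inequality at $t$ follows from the assumption at $t'$. If $T_{i-1}\ge t'$, then $\zeta(T_{i-1})\le0$, so that $\zeta(t)\le k\ell/F(T_{i-1},w_i)\le\ell\sigma$. The inequality again holds at $t$.

Hence, whenever $x_i<\zeta-\ell\sigma$, the vehicle is not held and $s_i>\sigma$. At such times $\dot x_i\ge k\ge\zeta'$. The claim follows.
\end{proof}

The next lemma shows that slow vehicles do not drift into regions where the limit contains none. It is the only place where (C.2) is used, and it is trivial if $V$ is constant.

\begin{lemma}\label{l:fast}
Let $k$ be admissible in a neighbourhood of a box $\mathcal B$, and let $\bar y<\max_{\mathcal B}N$. For $j$ large, every vehicle with label at most $\bar y$ that visits $\mathcal B$ has free speed larger than $k$.
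\end{lemma}

\begin{proof}
Take a slightly larger box $\mathcal B'$ and write $N(\mathcal B')=[y_1,y_2]$. Then $V(\omega)\ge\bar k>k$ almost everywhere on $(y_1,y_2)$.

Suppose that the claim fails for a sequence of vehicles $i_j$. Along a subsequence, the points at which they visit $\mathcal B$ converge to some $(t_*,x_*)\in\mathcal B$. Their labels converge to $y_*\in[y_1,\bar y]$, and their initial positions converge to a point $\xi$ with $N^o(\xi)=y_*$. By (C.2), $\kappa\doteq V^o(\xi)\le k$.

The labels in $(y_1,y_2)$ cannot account for this value of $V^o(\xi)$. Hence $y_*=y_1$ and $\xi=X(0,y_1-)$, and $\kappa$ is the essential lower limit of $V(\omega(y))$ as $y\uparrow y_1$. Let $\chi(t)\doteq X(t,y_1-)$. By Lemma~\ref{l:sub}(a), $0\le\chi'\le\kappa$. Since $N\ge y_1$ on $\mathcal B'$, we have $\chi(t_*)>x_*$.

Fix $\vartheta\in(0,1)$ and $\delta>0$. Take $y'<y_1$ and vehicles $i_j'$ whose labels tend to $y'$. If $y'$ is close to $y_1$ and $j$ is large, the vehicles $i'_j\le i\le i_j$ start close to $\xi$. By (C.2) and the lower semicontinuity of $V^o$, their free speeds are at least $(1+\vartheta)\kappa/2$. So a constant $\sigma$, independent of $y'$, $\delta$ and $j$, bounds both $\tau_{\vartheta\kappa}(w_i)$ for these vehicles and $\kappa/F_0$.

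For large $j$ we have $x_{i'_j}\ge\chi-\delta$ on $J\doteq[0,t_*+1]$, because $N(t,\chi(t)-\delta)\ge y_1>y'$. We also have $x_i(0)\ge\xi-\delta/2$ for $i\le i_j$. Applying Lemma~\ref{l:one} repeatedly, we get on $J$
\[
x_i(t)\ge\xi-\delta+\vartheta(\chi(t)-\xi)-\sigma\ell(i-i'_j),\qquad i_j'\le i\le i_j.
\]
Hence $x_*\ge\xi-\delta+\vartheta(\chi(t_*)-\xi)-\sigma(y_1-y')$. Let $y'\uparrow y_1$, then $\delta\downarrow0$ and $\vartheta\uparrow1$. We obtain $x_*\ge\chi(t_*)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:box}
Let $\bar k$ be admissible near the box $\mathcal B=[t_1,t_2]\times[a,b]$, let $0<k<\bar k$, and let $\bar y<\max_{\mathcal B}N$. Let $\sigma^\pm\in C^0(\mathcal W)$ satisfy $\sigma^\pm\ge\tau_k$ on $\{V\ge\bar k\}$. If $0\in[a,b]$, assume also that $\sigma^+\ge k/F(t,\cdot)$ for $t\in[t_1,t_2]$. Put
\[
\Psi\doteq x-kt+\int_{n(t_1)}^N\sigma,\qquad\sigma(y)\doteq\begin{cases}\sigma^-(\omega(y))&\text{if }y<n(t_1),\\ \sigma^+(\omega(y))&\text{if }y>n(t_1).\end{cases}
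\]
If $\Psi>\gamma$ at the points of the bottom and lateral sides of $\mathcal B$ where $N\le\bar y$, then $\Psi\ge\gamma$ on $\mathcal B\cap\{N<\bar y\}$.
\end{lemma}

\begin{proof}
Let $\sigma_i\doteq\sigma^-(w_i)$ if $x_i(t_1)>0$, and $\sigma_i\doteq\sigma^+(w_i)$ otherwise. Since $\omega_j\to\omega$, there are numbers $\Sigma_i$ such that
\[
\Sigma_i-\Sigma_{i-1}=\ell\sigma_i,\qquad\Sigma_i=\int_{n(t_1)}^{i\ell}\sigma+o(1),
\]
uniformly for the vehicles that visit $\mathcal B$. By compactness there is $\delta>0$ such that $\Psi\ge\gamma+\delta$ at the points of the three sides where $N\le\bar y+\delta$. We claim that, for $j$ large,
\begin{equation}\label{e:ind}
x_i(t)\ge\zeta_i(t)\doteq\gamma+kt-\Sigma_i\qquad\text{whenever }(t,x_i(t))\in\mathcal B\text{ and }i\ell\le\bar y.
\end{equation}

We argue by induction on $i$. Let $J$ be the time interval that vehicle $i$ spends in $\mathcal B$. It enters through the bottom or the left side, so $x_i\ge\zeta_i+\delta/2$ at the first time of $J$. Next we check that $x_{i-1}\ge\zeta_{i-1}$ on $J$. If $x_{i-1}(t)\le b$, this is the induction hypothesis. Otherwise $|N_j(t,b)-i\ell|\le\ell$, and the bound on the right side gives $x_{i-1}(t)>b\ge\zeta_{i-1}(t)$. By Lemma~\ref{l:fast}, $V(w_i)>\bar k$. Lemma~\ref{l:one} now yields \eqref{e:ind}.

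Let $(t,x)\in\mathcal B$ with $N(t,x)<\bar y$. If for infinitely many $j$ some vehicle lies in $[a,x]$ at time $t$, apply \eqref{e:ind} to the one nearest to $x$ and let $j\to\infty$. Otherwise $N(t,a)=N(t,x)$, and so $\Psi(t,x)\ge\Psi(t,a)>\gamma$.
\end{proof}

\subsection{Convergence}\label{s:conv}

\begin{proposition}
The limit $u$ satisfies {\rm(S.1)} and {\rm(S.2)}.
\end{proposition}

\begin{proof}
\textbf{(S.1)} We show that equality holds in \eqref{e:jensen}. This is clear where $\rho=0$. Since $X^o$ is continuous almost everywhere, (H) implies $V_*=V(\omega)$ almost everywhere in $\mathcal Y$. It therefore suffices to consider a point $P_0=(t_0,x_0)$ with $x_0\neq0$ at which $N$ is differentiable, $\rho>0$, and $y_0\doteq N(P_0)$ is a Lebesgue point of $\omega$ with $V_*(y_0)=V(w)$.

Suppose that $N_t/\rho<k<v(\rho,w)$ at $P_0$ for some $k$. Then $k$ is admissible near $P_0$, and $\tau_k(w)<1/\rho$. Moreover
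\[
Z^k(P)-Z^k(P_0)=\Bigl(k-\frac{N_t}\rho\Bigr)(t_0-t)+\Bigl(\frac1\rho-\tau_k(w)\Bigr)\bigl(y_0-N(P)\bigr)+o(|P-P_0|).
\]
Let $\mathcal B\doteq[t_0-r,t_0]\times[x_0-r,x_0+r]$ with $r$ small. For some $\gamma>Z^k(P_0)$ we have $Z^k>\gamma$ at the points of the bottom and lateral sides where $N\le y_0$. By compactness the same holds where $N\le\bar y$, for $\bar y$ slightly larger than $y_0$. Lemma~\ref{l:box}, with $\sigma^\pm=\tau_k$, gives $Z^k(P_0)\ge\gamma$. This is a contradiction.

Thus $N_t=f(u)$. The weak formulation follows by differentiating the Lipschitz functions $N$ and $\int_0^N\omega$. By (V), equality in \eqref{e:jensen} also implies that
\begin{equation}\label{e:young}
\text{almost every }\nu_{t,x}\text{ is a Dirac mass or is supported in }[0,\rho_{\rm f}(w)].
\end{equation}

\smallskip\noindent\textbf{(S.2)} Let $k$ be admissible near a box $\mathcal B$ that does not meet $x=0$. Let $\phi\ge0$ be a test function supported in the interior of $\mathcal B$, and let $\bar y<\max_{\mathcal B}N$. We consider only the vehicles with $i\ell\le\bar y$. While such a vehicle is in $\mathcal B$, Lemma~\ref{l:fast} allows us to define the uniformly bounded quantities
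\[
e_i\doteq(\tau_k(w_i)-s_i)_+,\qquad d_i\doteq(k-\dot x_i)_+.
\]
We set them to zero at the other times. They vanish unless $x_{i-1}-x_i=O(\ell)$; in particular they vanish for the leader. Whenever $(t,x_{i-1})\in\supp\phi$, we have
\[
\ell\,\dot e_i=\mathbf 1_{\{e_i>0\}}(\dot x_i-\dot x_{i-1})\le d_{i-1}-d_i.
\]
We differentiate $\sum_i\ell e_i\,\phi(t,x_{i-1})$, integrate in time and sum by parts. The boundary term at the last vehicle has the favourable sign, and we get
\[
0\le\int\sum_i\Bigl[\ell e_i\,(\phi_t+\dot x_{i-1}\phi_x)(t,x_{i-1})-d_i\bigl(\phi(t,x_{i-1})-\phi(t,x_i)\bigr)\Bigr]\d t.
\]
Note that $e_i(\dot x_{i-1}-\dot x_i)=-\frac\ell2\frac{\rm d}{{\rm d}t}e_i^2$. An integration by parts in time therefore shows that replacing $\dot x_{i-1}$ by $\dot x_i$ costs $O(\ell)$.

Between $x_i$ and $x_{i-1}$ we have $E^k(u_j)=e_i/s_i$ and $Q^k(u_j)=\dot x_iE^k(u_j)-d_i$. We take these formulas as definitions when $x_i$ is outside $\mathcal B$; on $\supp\phi$ this only concerns cells of density $O(\ell)$. Hence
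\[
\iint_{\{N_j<\bar y\}}\bigl(E^k(u_j)\,\phi_t+Q^k(u_j)\,\phi_x\bigr)\d x\d t\ge-C\ell.
\]
On $\{V\ge\bar k\}$ the functions $E^k$ and $Q^k$ are continuous, and they vanish for small $\rho$ and for $\rho\le\rho_{\rm f}(w)$. By \eqref{e:weak} and \eqref{e:young} we can pass to the limit. Finally we let $\bar y\uparrow\max_{\mathcal B}N$, recalling that $\rho=0$ almost everywhere on each level set of $N$. A partition of unity gives (S.2).
\end{proof}

\subsection{The density flow through $x=0$}\label{s:flow}

\begin{proposition}
The limit $u$ satisfies {\rm(S.3)}.
\end{proposition}

\begin{proof}
By construction $T_i-T_{i-1}\ge\ell/F(T_{i-1},w_i)$ whenever $0\le T_{i-1}<\infty$. We sum over the vehicles that leave the gate during $[s,t]$ and pass to the limit:
\[
\int_{n(s)}^{n(t)}\frac{\d y}{F(s,\omega(y))+\Lambda(t)-\Lambda(s)}\le t-s.
\]
Dividing by $t-s$ and letting $t\downarrow s$, we obtain \eqref{e:con} for almost every $s$.

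Let now $t_0$ be non-classical, with $k$ as in Definition~\ref{d:nc}, and put $y_0\doteq n(t_0)$. Take $r$ small, so that $Z^k(t_0,x)\ge Z^k(t_0,0)$ for $|x|\le r$. Then $N(t_0,-r)>y_0$, and we fix $\bar y\in(y_0,N(t_0,-r))$. For $k'\in(0,k)$ we apply Lemma~\ref{l:box} with speed $k'$ and
\[
\mathcal B=[t_0,t_0+h]\times[-r,r],\qquad\sigma^-=\tau_{k'},\qquad\sigma^+=\max\{\tau_k,\ k/F(t_0,\cdot)\}.
\]
The condition on $\sigma^+$ holds for small $h$, because $\Lambda$ is right-continuous.

On the bottom of $\mathcal B$ we have
\[
\Psi(t_0,x)-\Psi(t_0,0)\ge Z^k(t_0,x)-Z^k(t_0,0)\ge0.
\]
By \eqref{e:tau}, $\Psi(t_0,r)-\Psi(t_0,0)\ge(k-k')r/(2L)$. Hence $\Psi>\Psi(t_0,0)$ on the right side for small $h$. On the left side $N>\bar y$. So the lemma applies with every $\gamma<\Psi(t_0,0)$, and it gives
\[
\int_{y_0}^{n(t)}\sigma^+(\omega(y))\d y\ge k'(t-t_0)\qquad\text{for $t>t_0$ close to $t_0$}.
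\]

In particular $q\doteq n'(t_0)>0$. After discarding a null set of times, $y_0$ is thus a Lebesgue point of $\omega$. Letting $t\downarrow t_0$ and $k'\uparrow k$, we obtain
\[
q\,\max\bigl\{\tau_k(\omega(y_0)),\ k/F(t_0,\omega(y_0))\bigr\}\ge k.
\]
On the other hand $q\,\tau_k(\omega(y_0))<k$, because $Z^k(\cdot,0)$ has a negative derivative at $t_0$. Therefore $q\ge F(t_0,\omega(y_0))$.
\end{proof}

We have proved that $u$ is a solution. By Theorem~\ref{t:uniq} it does not depend on the subsequence, so the whole sequence $N_j$ converges. The weak convergence is \eqref{e:weak}. If $\rho_{\rm f}\equiv0$, the strong convergence follows from \eqref{e:weak} and \eqref{e:young}. This proves existence and case (a).

In case (b), apply Section~\ref{s:app} and case (a) to each datum $u_j^o$. We obtain an approximate solution $\tilde u_j$ with $\ell<1/j$ such that:
\begin{itemize}
\item its initial measure is within $1/j$ of $\mu_j^o$ in a metric for the convergence (C.1);
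\item the support of this measure lies within distance $1/j$ of $\supp\mu^o_j$;
\item $\tilde N_j$ is within $1/j$ of $N_j$ on $[0,j]\times[-j,j]$;
\item if $\rho_{\rm f}\equiv0$, the conserved variables of $\tilde u_j$ and $u_j$ are within $1/j$ in $L^1([0,j]\times[-j,j])$.
\end{itemize}
The data of $\tilde u_j$ converge to $u^o$. Case (a) then gives $N_j\to N$, and the strong convergence when $\rho_{\rm f}\equiv0$. The weak convergence at each time follows as in \eqref{e:weak}. This completes the proof of Theorem~\ref{t:exist}.\qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ACC} F.~Ancona, P.~Cardaliaguet, A.~Cesaroni. On micro-macro derivation of traffic flow models with $(A,B)$-connection and its stability. arXiv:2610.21519.
\bibitem{ADR16} B.~Andreianov, C.~Donadello, M.~D.~Rosini. A second-order model for vehicular traffics with local point constraints on the flow. \emph{Math. Models Methods Appl. Sci.} 26 (2016).
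\bibitem{ADR21} B.~Andreianov, C.~Donadello, M.~D.~Rosini. Entropy solutions for a two-phase transition model for vehicular traffic with metastable phase and time depending point constraint on the density flow. \emph{NoDEA} 28 (2021).
\bibitem{AGS} B.~Andreianov, P.~Goatin, N.~Seguin. Finite volume schemes for locally constrained conservation laws. \emph{Numer. Math.} 115 (2010).
\bibitem{AP} E.~Audusse, B.~Perthame. Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 135 (2005).
\bibitem{AKMR} A.~Aw, A.~Klar, T.~Materne, M.~Rascle. Derivation of continuum traffic flow models from microscopic follow-the-leader models. \emph{SIAM J. Appl. Math.} 63 (2002).
\bibitem{AR} A.~Aw, M.~Rascle. Resurrection of ``second order'' models of traffic flow. \emph{SIAM J. Appl. Math.} 60 (2000).
\bibitem{BagR} P.~Bagnerini, M.~Rascle. A multiclass homogenized hyperbolic model of traffic flow. \emph{SIAM J. Math. Anal.} 35 (2003).
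\bibitem{BDDR} M.~Benyahia, C.~Donadello, N.~Dymski, M.~D.~Rosini. An existence result for a constrained two-phase transition model with metastable phase for vehicular traffic. arXiv:1804.07526.
\bibitem{BR} M.~Benyahia, M.~D.~Rosini. Lack of BV bounds for approximate solutions to a two-phase transition model arising from vehicular traffic. hal-02306582 (2019).
\bibitem{BS} A.~Bressan, W.~Shen. Uniqueness for discontinuous ODE and conservation laws. \emph{Nonlinear Anal.} 34 (1998).
\bibitem{BY} A.~Bressan, F.~Yu. Continuous Riemann solvers for traffic flow at a junction. \emph{Discrete Contin. Dyn. Syst.} 35 (2015).
\bibitem{CF} P.~Cardaliaguet, N.~Forcadel. Microscopic derivation of a traffic flow model with a bifurcation. arXiv:2111.07619.
\bibitem{CG} R.~M.~Colombo, P.~Goatin. A well posed conservation law with a variable unilateral constraint. \emph{J. Differential Equations} 234 (2007).
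\bibitem{CGM} R.~M.~Colombo, G.~Guerra, F.~Marcellini. Existence and uniqueness of solutions through micro-macro limits in general traffic models. arXiv:2612.13121.
\bibitem{CMR} R.~M.~Colombo, F.~Marcellini, M.~Rascle. A 2-phase traffic model based on a speed bound. \emph{SIAM J. Appl. Math.} 70 (2010).
\bibitem{DRDB} E.~Dal Santo, M.~D.~Rosini, N.~Dymski, M.~Benyahia. General phase transition models for vehicular traffic with point constraints on the flow. arXiv:1608.04932.
\bibitem{DFR} M.~Di Francesco, S.~Fagioli, M.~D.~Rosini. Many particle approximation of the Aw-Rascle-Zhang second order model for vehicular traffic. arXiv:1511.02700.
\bibitem{DGR} N.~Dymski, P.~Goatin, M.~D.~Rosini. Existence of BV solutions for a non-conservative constrained Aw-Rascle-Zhang model for vehicular traffic. \emph{J. Math. Anal. Appl.} 467 (2018).
\bibitem{GG} M.~Garavello, P.~Goatin. The Aw-Rascle traffic model with locally constrained flow. \emph{J. Math. Anal. Appl.} 378 (2011).
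\bibitem{GV} M.~Garavello, S.~Villa. The Cauchy problem for the Aw-Rascle-Zhang traffic model with locally constrained flow. \emph{J. Hyperbolic Differ. Equ.} 14 (2017).
\bibitem{IM} C.~Imbert, R.~Monneau. Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017).
\bibitem{Kru} S.~N.~Kruzhkov. First order quasilinear equations in several independent variables. \emph{Mat. Sb.} 81 (1970).
\bibitem{MS} E.~Marconi, L.~V.~Spinolo. Well-posedness results for the generalized Aw-Rascle-Zhang model. arXiv:2505.10104.
\bibitem{Newell} G.~F.~Newell. A simplified theory of kinematic waves in highway traffic, part I. \emph{Transportation Res. Part B} 27 (1993).
\bibitem{Panov} E.~Yu.~Panov. Generalized solutions of the Cauchy problem for a transport equation with discontinuous coefficients. In \emph{Instability in Models Connected with Fluid Flows II}, Springer, 2008.
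\bibitem{Wagner} D.~H.~Wagner. Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions. \emph{J. Differential Equations} 68 (1987).
\bibitem{Zhang} H.~M.~Zhang. A non-equilibrium traffic model devoid of gas-like behavior. \emph{Transportation Res. Part B} 36 (2002).
\end{thebibliography}}

\end{document}
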